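# Uniform polynomiality for factorizations in all complex reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polak and Ross proved a polynomiality theorem for reflection factorizations in $G(r,s,n)$. They asked for a uniform polynomial structure that includes the exceptional groups, and for an interpretation by intersection numbers. We give both, for every element of every complex reflection group and every length. The proof does not use the classification. Our theorem implies theirs, including both degree bounds, without the ELSV formula. For Coxeter groups we evaluate the intersection numbers by Schur elements of the Hecke algebra.

## 1. Introduction

### 1.1. Previous results

Let $w\in G(r,s,n)$ have underlying cycle type $(n_1,\dots,n_\ell)$, and write $m=n+\ell-2+2g$. Polak and Ross [PR] proved that the number of connected factorizations of $w$ into $m$ reflections is
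$$m!\prod_{i=1}^\ell\frac{n_i^{n_i+1}}{n_i!}\;P(n_1,\dots,n_\ell).\tag{1}$$
For $2g-2+\ell>0$, $P$ is a symmetric polynomial with degrees in $[2g-3+\ell,\,3g-3+\ell]$. It depends only on $r,s,g,\ell$ and on whether the nonzero entries of $w$ have product $1$. (Their prefactor $r^{1-n}$ cancels against a power of $r$ in their formula for $P$.) Their proof reduces to the ELSV formula [ELSV]. Their Remarks 3 and 4 pose the two questions in the abstract.

The strongest related results I know are the following.

* **The infinite family.** Douvropoulos, Lewis and Morales [DLM1] reduce full factorizations, whose factors generate the group, to $S_n$. Fesler, Gorodkov and Karev [FGK] give an ELSV-type formula for $G(r,1,n)$. Cut-and-join equations for $G(r,s,n)$ appear in [CJ].
* **Cubic Hodge integrals.** The Mariño–Vafa formula [LLZ, OP] is a one-parameter refinement of ELSV. Ross and Zong [RZ] extend it to $G(r,1,n)$.
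* **Uniform results.** Chapuy and Stump [CS] treat Coxeter elements, and Douvropoulos [D] treats regular elements. The uniform Hurwitz formula of [DLM3] counts full factorizations of minimum length, for parabolic quasi-Coxeter elements of well-generated groups. It is proved case by case.

### 1.2. New results

Let $W\subset GL(V)$ be a complex reflection group with $V^W=0$. Let $\mathcal R$ be its set of reflections, and put $R=\sum_{t\in\mathcal R}t\in\mathbb QW$. Write $[w]$ for the coefficient of $w$.

For $w\in W$, put $d=d(w)=\dim V^w$ and $k=k(w)=\operatorname{codim}V^w$. The eigenvalues of $w$ other than $1$ are $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_k}$ with $0<\theta_j<1$. Call the $\theta_j$ the *angles* of $w$, and set
$$a_w(\tau)=\prod_{j=1}^k(\tau+\theta_j).$$

For $\mathbf t\in\mathcal R^m$, put $V^{\mathbf t}=\bigcap_i V^{t_i}$, and call $\mathbf t$ *spanning* if $V^{\mathbf t}=0$. In $S_n$ this means transitive. Let $F_m(w)$ be the number of spanning factorizations $w=t_1\cdots t_m$. Every factorization is spanning in a unique parabolic subgroup, so these numbers determine all factorization numbers. Define $g\in\frac12\mathbb Z$ by
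$$m=k+2d+2g.$$

**Theorem 1.** *Let $W$ be any complex reflection group.*

**(a)** *There is a unique central element $M=\sum_{m,w}M_m(w)u^mw\in\mathbb QW[[u]]$ with $[1]M=1$ and*
$$[w]\,e^{-\theta uR}M=0\quad\text{for every }w\in W\text{ and every angle }\theta\text{ of }w.\tag{2}$$
*One angle for each nontrivial conjugacy class already determines $M$.*

**(b)** *Define $C_m(w;\tau)=\sum_{j=0}^m b_{m,j}(w)\tau^j$, where*
$$b_{m,j}(w)=\frac1{j!}\sum_{\mathbf t\in\mathcal R^j,\ V^w\cap V^{\mathbf t}=0}M_{m-j}\big(w(t_1\cdots t_j)^{-1}\big).$$
*Then*
$$C_m(w;\tau)=\tau^d(\tau+1)^d\,a_w(\tau)\,Q_g(w;\tau),$$
*where $Q_g(w;\tau)$ is a polynomial of degree at most $2g$, and*
$$F_m(w)=m!\,[\tau^{2g}]\,Q_g(w;\tau).$$

**(c)** *For $m\ge2$,*
$$Q_g(w;\tau)=\frac{|Z_W(w)|}{m!}\int_{\overline{\mathcal H}_m(w)}\frac{\Lambda(A^\vee,\tau+1)\,\Lambda(B,\tau)}{1-\psi}.$$

Here $Z_W(w)$ is the centralizer, and $\overline{\mathcal H}_m(w)$ is the space of admissible $W$-covers given by the spanning factorizations of $w$. The bundles $A,B$ are the Hodge bundles of $V,V^*$, defined in §2, and $\Lambda(E,x)=\sum_ic_i(E)x^{\operatorname{rk}E-i}$.

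By (a), $M$ is computed from the character table by solving a square linear system. The remaining equations in (2), and the divisibility in (b), are further constraints on that solution.

Expanding $C_m/(\tau^d(\tau+1)^da_w)$ at $\tau=0$ gives a uniform formula for all elements and all lengths.

**Corollary 2.** *With $h_a$ the complete symmetric polynomial,*
$$F_m(w)=\frac{m!}{\theta_1\cdots\theta_k}\sum_{a=0}^{2g}(-1)^a\,h_a(\underbrace{1,\dots,1}_d,\theta_1^{-1},\dots,\theta_k^{-1})\;b_{m,\,d+2g-a}(w).$$

Given $M$, the right side involves at most $d+2g$ reflections at a time, whatever the rank. In $S_n$, the factor $1/\prod\theta_j$ is the ELSV prefactor $\prod n_i^{n_i}/n_i!$.

An exceptional group has no cycle lengths to vary, so the variable in Theorem 1 is $\tau$. The next result shows that the divisibility in (b) is a uniform version of polynomiality in cycle lengths.

**Theorem 3.** *Parts (a) and (b) of Theorem 1 for symmetric groups imply (1) for all $G(r,s,n)$, with both degree bounds.*

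The deduction uses Hurwitz's genus-zero formula and the elementary comparison formula of [PR]. It does not use ELSV.

For a finite Coxeter group, let $\mathbf H$ be the Hecke algebra over $\mathbb C[[u]]$, with $(T_s-q)(T_s+1)=0$ and $q=e^{-u}$. The trace $\operatorname{tr}(T_w)=\delta_{w,1}$ equals $\sum_\chi\chi_q/S_\chi$. Here $\chi_q$ deforms the irreducible character $\chi$, and $S_\chi$ is its Schur element [GP]. Put $\omega_\chi=\chi(R)/\chi(1)$.

**Theorem 4.** *If $W$ is a finite Coxeter group, then*
$$[w]\,e^{\tau uR}M=\sum_\chi\frac{\chi(w)\,q^{-\tau\omega_\chi}}{S_\chi}.$$

Together with Theorem 1(c), this is a Mariño–Vafa formula for every finite Coxeter group.

## 2. Hodge integrals on Hurwitz spaces

In this section we do not assume $V^W=0$.

### 2.1. Definitions

An admissible $W$-cover of a pointed nodal curve $\Sigma$ of genus $0$ is a possibly disconnected nodal curve $\tilde\Sigma$ with a $W$-action and quotient $\Sigma$. The action is free away from marked points and nodes, and balanced at nodes. The monodromy at a point over a marking is the generator of its stabilizer that acts on the tangent line by $e^{2\pi i/o}$, where $o$ is the order of the stabilizer.

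These covers form a smooth proper Deligne–Mumford stack, flat and quasi-finite over $\overline M_{0,m+1}$ [ACV]. Covers of a smooth curve correspond to monodromy tuples $(t_1,\dots,t_m,w^{-1})$ with $w=t_1\cdots t_m$, up to conjugation. Each tuple contributes $1/|W|$ to the degree. We always take $t_i\in\mathcal R$. Let $\psi$ be the cotangent class of $\Sigma$ at the last marking.

Let $\mathcal V$ and $\mathcal V'$ be the sheaves on $\Sigma$ of equivariant maps from $\tilde\Sigma$ to $V$ and to $V^*$. Suppose the monodromy at $\xi=0$ acts on a vector $\epsilon$ by $e^{2\pi i\theta}$, with $0\le\theta<1$. The corresponding local sections are the holomorphic multiples of $\xi^\theta\epsilon$. Hence $\chi(\mathcal V)$ is $\dim V$ minus the sum of the angles of all the monodromies. The same holds for $\mathcal V'$, with each angle $\theta$ replaced by $1-\theta$.

Call a virtual bundle *flat* if it is a combination of flat bundles with finite monodromy. Its rational Chern classes vanish. Both $H^0(\mathcal V)$ and $H^0(\mathcal V')$ are flat of rank $f=\dim V^{\mathbf t}\le d$. Therefore
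$$A=H^1(\mathcal V),\qquad B=H^1(\mathcal V')$$
are vector bundles, and
$$\operatorname{rk}A+\operatorname{rk}B=m+k-2\dim V+2f=m-k-2(d-f).\tag{3}$$

If $\mathbb E$ is the Hodge bundle of $\tilde\Sigma$, then $A^\vee\oplus B=((\mathbb E\oplus\mathbb E^\vee)\otimes V^*)^W$. By the equivariant Mumford relation [BGP, Prop. 3.2], each isotypic part of $\mathbb E\oplus\mathbb E^\vee$ has trivial rational Chern classes. So for every family of admissible covers, with any monodromies,
$$c(A^\vee\oplus B)=1.\tag{4}$$

For $m\ge2$, let $\mathcal H_{\mathbf t}$ be the component containing the cover given by $\mathbf t$. Define
$$p_{\mathbf t}(\tau)=\frac{(\tau(\tau+1))^{d-f}\,a_w(\tau)}{\deg(\mathcal H_{\mathbf t}/\overline M_{0,m+1})}\int_{\mathcal H_{\mathbf t}}\frac{\Lambda(A^\vee,\tau+1)\Lambda(B,\tau)}{1-\psi}.\tag{5}$$
For $m\le1$ we have $f=d$, and we put $p_{\mathbf t}=a_w$.

By (3) and $\int_{\overline M_{0,m+1}}\psi^{m-2}=1$, the polynomial $p_{\mathbf t}$ is monic of degree $m$. It is unchanged by conjugating $\mathbf t$ or relabelling the first $m$ markings. It is also independent of the ambient group. Indeed, inducing covers from a subgroup preserves $A$, $B$ and $\psi$, and we have divided by the degree.

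### 2.2. The main identity

**Proposition 5.** *The central element*
$$Z(\tau)=\sum_{m\ge0}\frac{u^m}{m!}\sum_{\mathbf t\in\mathcal R^m}p_{\mathbf t}(\tau)\,t_1\cdots t_m$$
*satisfies $Z(\tau)=e^{\tau uR}Z(0)$.*

We use torus localization. The choice of line bundles and weights follows [LLZ, RZ], where they are used on spaces of relative stable maps.

*Proof.* **Step 1: an integral independent of $\tau$.** Let $Y$ be the space of genus $0$, degree $1$ stable maps
$$\varphi:(\Sigma,x_1,\dots,x_m,x_\infty)\to\mathbb P^1,\qquad\varphi(x_\infty)=\infty.$$
It is smooth and projective of dimension $m$.

Fix a conjugacy class $K$. Let $\rho:\mathcal Y\to Y$ parametrize admissible covers of these curves with reflection monodromy at $x_1,\dots,x_m$ and monodromy $w^{-1}$, $w\in K$, at $x_\infty$. As before, $\mathcal Y$ is smooth and proper, and $\rho$ is flat and quasi-finite [AV, ACV]. Locally, $\rho$ raises each node-smoothing parameter to a power.

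Let $\mathbb C^*$ act on $\mathbb P^1$ with tangent weight $1$ at $0$, and set the equivariant parameter equal to $1$. Linearize $\mathcal O(-1)$ with weights $-1$ at $0$ and $0$ at $\infty$. Put $L=\varphi^*\mathcal O(-1)$.

A section of $\mathcal V\otimes L$ vanishes over the component mapping onto $\mathbb P^1$, and is locally constant over the rest. Thus $H^0(\mathcal V\otimes L)=0$. Consequently
$$E=H^1(\mathcal V\otimes L)^\vee\oplus H^1(\mathcal V')\oplus\mathcal O^{\oplus(d-f)}$$
is an equivariant vector bundle, where $f$ is constant on each component of $\mathcal Y$. Its rank is $(m+k-\dim V+f)+(d-f)=m$. For dimension reasons, the equivariant integral
$$\int_{\mathcal Y}\Lambda(E,\tau)=\int_{\mathcal Y}c_m(E)$$
is independent of $\tau$.

**Step 2: fixed loci.** We push the integrand forward to $Y$ and localize there. A fixed component $\Phi$ is specified by sending $i$ of the points $x_1,\dots,x_m$ to $0$ and the other $j=m-i$ to $\infty$. Thus
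$$\Phi=\overline M_{0,i+1}\times\overline M_{0,j+2},$$
with unstable factors read as points. The curve consists of $\mathbb P^1$, a tree $\Sigma_0$ attached at $0$ if $i\ge2$, and a tree $\Sigma_\infty$ attached at $\infty$ if $j\ge1$.

The normal directions are as follows.

* If $i\ge1$, moving the special point at $0$ has weight $1$.
* If $i\ge2$, smoothing the node at $0$ has Euler class $1-\psi$.
* If $j\ge1$, smoothing the node at $\infty$ has Euler class $-1-\psi'$.

Here $\psi,\psi'$ are the cotangent classes of the trees at these nodes. Note that $\int_{\overline M_{0,j+2}}(-1-\psi')^{-1}=(-1)^j$.

**Step 3: the restriction of $E$.** Order the monodromies so that the first $i$ belong to the points over $0$. Put $v=t_1\cdots t_i$ and $f_0=\dim V^{(t_1,\dots,t_i)}$. Over $\mathbb P^1$ the cover is branched only at $0$ and $\infty$, with monodromy $v$ at $0$.

Let $\xi$ be the coordinate on $\mathbb P^1$, and let $\sigma$ generate $\mathcal O(-1)$ on $\mathbb C$. Both have weight $-1$. Sections of $\mathcal V\otimes L$ on $\mathbb C^*$ are spanned by
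$$\xi^\alpha\epsilon\otimes\sigma,\qquad v\epsilon=e^{2\pi i\alpha}\epsilon.$$
Such a section extends over $0$ when $\alpha\ge0$, and over $\infty$ when $\alpha\le-1$. Hence $H^1(\mathbb P^1,\mathcal V\otimes L)$ has one basis vector for each angle $\theta$ of $v$, with $\alpha=\theta-1$ and weight $-\theta$. Similarly, $H^1(\mathbb P^1,\mathcal V')=0$, and $H^0(\mathbb P^1,\mathcal V')$ has weight $0$. All these weight spaces form flat bundles.

Now apply the normalization sequence at the two nodes. Let $A_0,B_0,A_\infty,B_\infty$ be the Hodge bundles of the trees, taken to be zero if the tree is absent. In the dual of $H^1(\mathcal V\otimes L)$, the node at $0$ contributes a flat bundle of rank $d(v)$, and $H^0(\Sigma_0,\mathcal V)$ subtracts one of rank $f_0$. Both have weight $1$. (If $\Sigma_0$ is absent, then $d(v)=f_0$.) Everything over $\infty$ has weight $0$.

Write $\mathbb C_a$ for a line of weight $a$. As far as rational equivariant Chern classes are concerned, we obtain
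$$E=\sum_{\theta\text{ angle of }v}\mathbb C_\theta+\big(A_0^\vee+\mathcal O^{\oplus(d(v)-f_0)}\big)\otimes\mathbb C_1+B_0+N.$$
Here $N$ has weight $0$ and equals $A_\infty^\vee+B_\infty$ plus a flat class. By (4), $c(N)=1$. Since $\operatorname{rk}E=m$, equation (3) gives $\operatorname{rk}N=j+d(v)-f_0$. Therefore
$$\Lambda(E,\tau)=\tau^j\,(\tau(\tau+1))^{d(v)-f_0}\,a_v(\tau)\,\Lambda(A_0^\vee,\tau+1)\,\Lambda(B_0,\tau).\tag{6}$$

**Step 4: multiplicities.** Since $\rho$ is flat, the contribution of $\Phi$ is an integral over the cycle $[\rho^{-1}\Phi]$. Again by flatness, each component of this cycle, counted with multiplicity, has degree over $\Phi$ equal to $1/|W|$ times the number of tuples $\mathbf t$ specializing to it.

On that component, (6) is pulled back from $\mathcal H_{(t_1,\dots,t_i)}$, or is a scalar if $i\le1$. By (5) and the projection formula, each tuple contributes $(-\tau)^jp_{(t_1,\dots,t_i)}(\tau)/|W|$. Summing over the fixed components gives
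$$|W|\int_{\mathcal Y}c_m(E)=\sum_{i+j=m}\binom mi(-\tau)^j\sum_{\mathbf t\in\mathcal R^m,\ t_1\cdots t_m\in K}p_{(t_1,\dots,t_i)}(\tau).$$
The right side is $m!\,|K|\,[u^m][w]\,Z(\tau)e^{-\tau uR}$. So $Z(\tau)e^{-\tau uR}$ is independent of $\tau$. ∎

## 3. Proof of Theorem 1

**(a)** Put $M=Z(0)$. By (5),
$$p_{\mathbf t}(0)=0\quad\text{unless}\quad V^{\mathbf t}=V^{t_1\cdots t_m}.\tag{7}$$
Thus only the empty tuple contributes to $[1]M$, and $[1]M=1$. Every $p_{\mathbf t}$ with product $w$ is divisible by $a_w$. So Proposition 5 gives (2).

For uniqueness, suppose $M'\ne M$ is central. Write $M'-M=u^a\Delta+O(u^{a+1})$ with $\Delta\ne0$. If $M'$ satisfies (2) for one angle of $w$, then $[w]\Delta=0$. The same conclusion holds if $[w]M'=[w]M$. This proves the following statement, which contains the required uniqueness.

> **(U)** A central element $M'$ equals $M$ if, on each conjugacy class, it either agrees with $M$ or satisfies one equation (2).

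**(b)** Let $X$ be a flat of the reflection arrangement, and let $W_X$ be its pointwise stabilizer. Write $M(v)=[v]M$. By (7) and independence of the ambient group,
$$M_{W_X}=\sum_{v\in W_X}M(v)\,v.\tag{8}$$
Proposition 5 for $W_X$ therefore reads
$$\sum_m\ \sum_{\substack{\mathbf t\in\mathcal R^m\\V^{\mathbf t}\supseteq X}}\frac{u^m}{m!}p_{\mathbf t}(\tau)\,t_1\cdots t_m=\sum_j\ \sum_{\substack{v\in W,\ \mathbf t\in\mathcal R^j\\V^v\cap V^{\mathbf t}\supseteq X}}\frac{(\tau u)^j}{j!}M(v)\,vt_1\cdots t_j.$$
Möbius inversion on the lattice of flats replaces "$\supseteq X$" by "$=0$" on both sides. If $w=vt_1\cdots t_j$, then $V^v\cap V^{\mathbf t}=V^w\cap V^{\mathbf t}$. Taking the coefficient of $u^mw$ gives
$$C_m(w;\tau)=\frac1{m!}\sum_{\substack{\mathbf t\text{ spanning}\\t_1\cdots t_m=w}}p_{\mathbf t}(\tau).\tag{9}$$
Each $p_{\mathbf t}$ here has $f=0$. It is therefore monic of degree $m$ and divisible by $\tau^d(\tau+1)^da_w$. This proves (b).

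**(c)** A component of degree $\delta$ corresponds to $|W|\delta$ tuples, of which $|Z_W(w)|\delta$ have product exactly $w$. Substituting (5) into (9) gives (c). ∎

**Remark.** One can instead apply Möbius inversion to $e^{\tau uR_{W'}}M_{W'}$ over all reflection subgroups $W'$. This gives (9) with "full" in place of "spanning". So the divisibility, the top coefficient and the integral formula also hold for full factorizations.

**Example.** Suppose $w$ is a product of $k=k(w)$ reflections. The coefficient of $u^kw$ in $\partial_\tau Z=uZR$ shows that the average of $a_{t_1\cdots t_{k-1}}$ over all such factorizations is $a_w'/k$.

For a Coxeter element of $H_3$, put $x=\tau+\frac12$, so that $a_w=x(x^2-\frac4{25})$. Of its $50$ shortest factorizations, $10$, $15$ and $25$ have $t_1t_2$ of type $A_1^2$, $A_2$ and $I_2(5)$ respectively. Indeed,
$$\tfrac1{50}\Big(10x^2+15\big(x^2-\tfrac1{36}\big)+25\big(x^2-\tfrac9{100}\big)\Big)=x^2-\tfrac4{75}=\tfrac13a_w'.$$

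## 4. Proof of Theorem 3

The conclusions of this section are known from the Mariño–Vafa formula. A different proof of polynomiality without ELSV is in [DKOSS]. Our purpose is to derive these conclusions from Theorem 1. The symmetrized cut-and-join method is due to Goulden, Jackson and Vainshtein [GJV]. Its version with the parameter $\tau$ appears in work of L. Chen and J. Zhou.

Take $W=S_n$, and put
$$q=e^{-u},\qquad\Theta=\tau(\tau+1),\qquad\beta_n=\binom{n\tau+n-1}{n-1},\qquad\mathcal S(u)=\frac{\sinh(u/2)}{u/2}.$$

### Step 1: the element $M$

We claim that $M(w)=(1-q)^n/\prod_i(1-q^{n_i})$. Call the right side $M'(w)$. In terms of Schur functions,
$$M'(w)=(1-q)^n\sum_\lambda\chi^\lambda(w)\,s_\lambda(1,q,q^2,\dots).$$
At an $n$-cycle $c$, only the hooks $\lambda=(n-a,1^a)$ contribute. For these,
$$\chi^\lambda(c)=(-1)^a,\qquad\omega_\lambda=\tbinom n2-na,\qquad s_\lambda=\frac{q^{a(a+1)/2}\binom{n-1}a_q}{\prod_{b=1}^n(1-q^b)}.$$
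The $q$-binomial theorem gives
$$[c]\,e^{\tau uR}M'=u^{n-1}\frac{\beta_n}n\,\mathcal S(u)^n\,\frac{\prod_{a=1}^{n-1}\mathcal S(u(n\tau+a))}{\prod_{a=1}^n\mathcal S(ua)}.\tag{10}$$
For $n\ge2$ this vanishes at $\tau=-1/n$.

By uniqueness, $M$ is multiplicative over direct products of groups. Hence (8) and induction on $n$ give $M'=M$ away from the $n$-cycles. Now (U) proves the claim.

### Step 2: reformulation

For cycle type $\mathbf n=(n_1,\dots,n_\ell)$ we have $d=\ell-1$ and $a_w=\prod_i\beta_{n_i}n_i!/n_i^{n_i}$. By parity, only integer $g$ occur. Define $\mathcal P_{g,\ell}$ by
$$\mathcal S(u)^{-n}\sum_mu^mC_m(w;\tau)=\Theta^{\ell-1}\prod_in_i\beta_{n_i}\sum_{g\ge0}u^{n+\ell-2+2g}\,\mathcal P_{g,\ell}(\mathbf n;\tau).$$
By Theorem 1(b), for each fixed $\mathbf n$ the function $\mathcal P_{g,\ell}$ is a polynomial in $\tau$ of degree at most $2g$, and
$$F_m(w)=m!\prod_i\frac{n_i^{n_i+1}}{n_i!}\,P_{g,\ell}(\mathbf n),\qquad P_{g,\ell}=[\tau^{2g}]\,\mathcal P_{g,\ell}.$$

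Call $(g,\ell)$ *stable* if $2g-2+\ell>0$. We prove the following for stable $(g,\ell)$.

1. $\mathcal P_{g,\ell}\in\mathbb Q[\mathbf n,\tau]$, with degree at most $3g-3+\ell$ in $\mathbf n$.
2. $\mathcal P_{g,\ell}(\mathbf n;\tau)=\tau^{3-\ell}\,\mathcal P_{g,\ell}(\tau\mathbf n;1/\tau)$.

For $g=0$, Hurwitz's formula [GJ] says $\mathcal P_{0,\ell}=n^{\ell-3}$ for all $\ell\geq1$. So both statements hold.

For $\ell=1$, let $T_j$ be the polynomial with $T_j(x)=\sum_{a=1}^xa^{2j}$. By (10), the coefficient of $u^{2j}$ in $\log\big(n^2\sum_gu^{2g}\mathcal P_{g,1}\big)$ is a constant times
$$T_j(n+n\tau)-T_j(n)-T_j(n\tau)-(n+n\tau)^{2j}.$$
This is symmetric in $n$ and $n\tau$, is divisible by $n^2$, and has degree at most $2j+1\le3j$ in $n$. Exponentiating gives both statements.

It remains to treat $g\ge1$, $\ell\ge2$. We use induction on $2g-2+\ell$.

### Step 3: the cut-and-join equation

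Put
$$H_{g,\ell}=\Theta^{\ell-1}\sum_{\mathbf n}\mathcal P_{g,\ell}(\mathbf n;\tau)\prod_i\beta_{n_i}x_i^{n_i},\qquad D=x\partial_x.$$
Since $M$ is multiplicative over cycles, the $C_m$ are the connected parts of $Z=e^{\tau uR}M$ in the sense of the exponential formula. Thus $\partial_\tau Z=uRZ$ gives the usual cut-and-join equation [GJV]:
$$\partial_\tau H_{g,\ell}=\sum_{i\ne j}\frac{x_j}{x_i-x_j}D_iH_{g,\ell-1}(x_{\hat\jmath})+\frac12\sum_i\Omega_i,$$
$$\Omega_i=D'D''\Big(H_{g-1,\ell+1}(x',x'',x_{\hat\imath})+\sum_{\substack{g'+g''=g\\I\sqcup J=\hat\imath}}H_{g',|I|+1}(x',x_I)\,H_{g'',|J|+1}(x'',x_J)\Big)\Big|_{x'=x''=x_i}.$$
Here $\hat\imath=\{1,\dots,\ell\}\setminus\{i\}$.

Change variables by
$$x=y(1-y)^\tau,\qquad z=\frac1y-1,\qquad\phi=\frac1{z-\tau}=\frac y{1-(1+\tau)y}.$$
Lagrange inversion gives $DH_{0,1}=-\log(1-y)$ and $\phi=\sum_n\beta_nx^n$. Also
$$Dz=-z(z+1)\phi,\qquad D\phi=\phi(1+\tau\phi)(1+(\tau+1)\phi).$$
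Moreover,
$$H_{0,2}=\log\frac{z_1-z_2}{1/x_1-1/x_2},$$
because both sides vanish at the origin and $D_1+D_2$ sends both to $\Theta\phi_1\phi_2$.

The terms containing $H_{0,1}$ turn $\partial_\tau$ at fixed $x$ into $\partial_\tau$ at fixed $z$. The terms containing $H_{0,2}$ combine with the first sum. We obtain
$$\partial_\tau|_z\,H_{g,\ell}=\sum_{i\ne j}\frac{D_iz_i}{z_i-z_j}D_iH_{g,\ell-1}(x_{\hat\jmath})+\frac12\sum_i\Omega_i^{\rm st},\tag{11}$$
where $\Omega_i^{\rm st}$ keeps only the terms whose factors are all stable.

### Step 4: the zeros at $\tau=0,-1$

We show, as part of the induction, that $H_{g,\ell}$ is a polynomial in $\phi_1,\dots,\phi_\ell$ of degree at most $\nu=6g-6+3\ell$. This holds in the base cases because $D$ raises degree by $2$.

We have
$$\frac{D_iz_i}{z_i-z_j}=\frac{(1+\tau\phi_i)(1+(\tau+1)\phi_i)\,\phi_j}{\phi_i-\phi_j}.$$
So the $(i,j)$ and $(j,i)$ terms of (11) add up to a divided difference of a polynomial. By induction, the right side of (11) is a polynomial in the $\phi_i$ of degree at most $\nu+1$.

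Expand $H_{g,\ell}=\sum_N\eta_N$ into homogeneous parts in the $\phi_i$. Since $\ell\ge2$, each $\eta_N$ lies in $\Theta\,\phi_1\cdots\phi_\ell\,\mathbb Q[\tau,\phi_1,\dots,\phi_\ell]$. Now
$$\partial_\tau|_z=\partial_\tau|_\phi+\mathcal L,\qquad\mathcal L=\sum_i\phi_i^2\partial_{\phi_i}.$$
Hence $\partial_\tau\eta_{N+1}=-\mathcal L\eta_N$ for $N>\nu$. The operator $\mathcal L$ is injective on polynomials divisible by $\phi_1$, as the lexicographically leading monomial shows.

Suppose $\eta_N\ne0$ for some $N>\nu$. Then $\eta_{N+a}$ is nonzero, of degree $\deg_\tau\eta_N+a$ in $\tau$. For $0\le b\le a$, its $b$-th derivative is $(-\mathcal L)^b\eta_{N+a-b}$, which vanishes at $\tau=0$ and $\tau=-1$. So its degree is at least $2a+2$. This is impossible for large $a$.

### Step 5: the zeros at the angles

The polynomials $D^a\phi$ and $D^a\phi^2$ have degrees $2a+1$ and $2a+2$. They therefore form a basis of $\phi\,\mathbb Q(\tau)[\phi]$.

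Take the coefficient of $x_2^{n_2}\cdots x_\ell^{n_\ell}$ in $H_{g,\ell}$. After multiplication by a nonzero polynomial in $\tau$, it has the form
$$U_1(D,\tau)\,\phi+U_2(D,\tau)\,\phi^2$$
with $U_1,U_2$ polynomials. Its coefficient of $x^n$ is divisible by $\beta_n$, so it vanishes at $\tau=-a/n$ for $1\le a<n$. At these values $[x^n]\phi=0$, whereas Lagrange inversion gives
$$[x^n]\phi^2=[y^{n-2}]\frac{(1-y)^{a-1}}{1-(1+\tau)y}=\tau^{a-1}(1+\tau)^{n-1-a}\ne0.$$
Thus $U_2(n,\tau)$ has at least $n-1$ roots in $\tau$ for every $n$. This forces $U_2=0$.

By symmetry, $H_{g,\ell}$ is a finite $\mathbb Q(\tau)$-combination of the products $\prod_iD_i^{\alpha_i}\phi_i$. So $\mathcal P_{g,\ell}$ is a polynomial in $\mathbf n$. Its coefficients lie in $\mathbb Q[\tau]$ by interpolation. Step 4 gives $2|\alpha|+\ell\le\nu$, that is, $|\alpha|\le3g-3+\ell$. This proves statement 1.

### Step 6: the symmetry

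Let $\iota$ be the substitution $(z_i,\tau)\mapsto(1/z_i,1/\tau)$. Direct calculation gives
$$\iota\phi=-\tau-\tau^2\phi,\qquad\iota D=\tau D\,\iota,\qquad\iota\,\partial_\tau|_z=-\tau^2\partial_\tau|_z\,\iota,$$
$$\iota\Big(\frac{D_iz_i}{z_i-z_j}\Big)=\tau\Big(\frac{D_iz_i}{z_i-z_j}-\frac{D_iz_i}{z_i}\Big).$$

Write $\equiv$ for equality modulo sums of functions that are each independent of some $z_i$. Put $\mathcal I=\phi_1\cdots\phi_\ell\,\mathbb Q(\tau)[\phi_1,\dots,\phi_\ell]$. An element of $\mathcal I$ that is $\equiv0$ is zero, since $\partial_{z_1}\cdots\partial_{z_\ell}$ is injective on $\mathcal I$.

We have $H_{g,\ell}=\Theta^{\ell-1}\mathcal P_{g,\ell}(D_1,\dots,D_\ell;\tau)\prod_i\phi_i$ and $\iota\Theta=\Theta/\tau^3$. So statement 2 is equivalent to
$$\iota H_{g,\ell}\equiv(-1)^\ell H_{g,\ell}.$$

By induction, $\iota$ multiplies the right side of (11) by $(-1)^{\ell-1}\tau^2$, up to $\equiv$. Indeed, each error term is either killed by a $D$ or remains independent of some $z_j$.

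Choose $G\in\mathcal I$ with $G\equiv\iota H_{g,\ell}-(-1)^\ell H_{g,\ell}$. Then $\partial_\tau|_zG\equiv0$, so $\partial_\tau|_zG=0$. The top homogeneous part of $G$ is thus killed by $\mathcal L$. Hence $G=0$, which proves statement 2.

### Step 7: conclusion

Statement 2 sends a monomial $\mathbf n^\alpha\tau^b$ to $\mathbf n^\alpha\tau^{3-\ell+|\alpha|-b}$. The new exponent must be nonnegative. Taking $b=2g$, we see that $P_{g,\ell}$ has degrees in $[2g-3+\ell,\,3g-3+\ell]$.

Now let $w\in G(r,s,n)$ have underlying permutation $\bar w$, and write $m=n+\ell-2+2g$. Put $\delta=1$ if the nonzero entries of $w$ have product $1$, and $\delta=0$ otherwise. By [PR, Thm. 3.1], the number of connected factorizations is
$$\sum_jr^{m-j-n+1}\,n^j\binom mj\varepsilon_j\,F_{m-j}(\bar w),\qquad\varepsilon_j=\frac{(r/s-1)^j-(-1)^j}{r/s}+(-1)^j\delta.$$
This is (1) with
$$P=\sum_{2h+j=2g}r^{2h-1+\ell}\,\frac{\varepsilon_j}{j!}\,n^jP_{h,\ell}(\mathbf n).$$
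If $2g-2+\ell>0$, each summand is a polynomial with degrees in the required interval. This includes the term $h=0$, which is a multiple of $n^{2g-3+\ell}$. ∎

## 5. Proof of Theorem 4

Let $\Pi=T_{w_0}^2$. We use two known facts.

* The element $\Pi$ is central and acts in $\chi_q$ by $q^{|\mathcal R|+\omega_\chi}$ (Springer; see [GP, Thm. 9.2.2]).
* Suppose $V^w=0$, and let $w$ have order $o$ and smallest angle $\theta$. After replacing $w$ by a conjugate, $T_w^o\in\Pi^{o\theta}\mathbf H_J$ for a proper standard parabolic subalgebra $\mathbf H_J$. If the $e^{2\pi i\theta}$-eigenspace contains a regular vector, one can arrange $T_w^o=\Pi^{o\theta}$. This is contained in [HN, Thm. 5.3].

Rational powers of elements congruent to $1$ modulo $u$ are defined by the binomial series.

Put $M'(w)=\sum_\chi\chi(w)/S_\chi$. It suffices to show $M'=M$.

Suppose $\gamma\in\mathbf H$ has finite order and reduces to $w$ modulo $u$. Then $\chi_q(\gamma)$ is a sum of roots of unity, so it is constant and equals $\chi(w)$. Hence
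$$\operatorname{tr}(\gamma\,\Pi^{-\tau})=q^{-\tau|\mathcal R|}\,[w]\,e^{\tau uR}M'\qquad(\tau\in\mathbb Q).\tag{12}$$

If $w\in W_J$, take $\gamma=T_w(T_w^o)^{-1/o}\in\mathbf H_J$. The trace of $\mathbf H$ restricts to that of $\mathbf H_J$. So (12) at $\tau=0$ shows that $M'$ has the restriction property (8). By induction on the rank, $M'(w)=M(w)$ whenever $V^w\ne0$.

If $V^w=0$, choose $w$, $\theta$ and $J$ as in the second fact, and put
$$\gamma=T_w\,\Pi^{-\theta}\,(T_w^o\Pi^{-o\theta})^{-1/o}.$$
The factors commute, so $\gamma^o=1$. Also $\gamma$ reduces to $w$, and $\gamma\Pi^\theta\in T_w\mathbf H_J$. Since $w^{-1}\notin W_J$, the trace vanishes on $T_w\mathbf H_J$. By (12), $M'$ satisfies (2) for the angle $\theta$. Now (U) gives $M'=M$. ∎

**Corollary 6.** *Let $W$ be a finite Coxeter group of rank $k$. Let $w$ have order $o$, with $V^w=0$ and a regular eigenvector of eigenvalue $e^{2\pi i/o}$. Choose $w$ in its class so that $T_w^o=\Pi$. The number of factorizations of $w$ into $k$ reflections is*
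$$\frac{k!\,o^k}{\prod_j(o\theta_j+1)}\cdot\frac{\mathsf R_{1,w}(q)}{(q-1)^k}\bigg|_{q=1},$$
*where $\mathsf R_{1,w}$ is the Kazhdan–Lusztig $R$-polynomial.*

*Proof.* By definition, $\operatorname{tr}(T_w^{-1})=(-q)^{-l(w)}\mathsf R_{1,w}(q)$, and the Coxeter length $l(w)$ has the parity of $k$. Apply (12) with $\gamma=\Pi^{1/o}T_w^{-1}$ and $\tau=1/o$, using $\chi(w^{-1})=\chi(w)$. By Theorem 1, the lowest term on the right is $u^k\,a_w(1/o)\,F_k(w)/k!$. Compare coefficients of $u^k$. ∎

For a Coxeter element, $\mathsf R_{1,w}=(q-1)^k$, and we recover the classical count $k!\,o^k/|W|$. Numerology of this shape for regular quasi-Coxeter elements is discussed in [DLM2] in connection with Frobenius manifolds. Corollary 6 identifies the last factor uniformly.

Theorem 1 and Corollary 2 hold for all complex reflection groups. The closed form in Theorem 4 is proved here only for real groups.
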